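\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HF}{\widehat{HF}}

\begin{document}
\title{A Borromean $L$-space and hyperbolic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Battista, Ferrari and Santoro proved, with the help of a computer, that there are two hyperbolic 4-manifolds tessellated by $2^9$ right-angled 120-cells which split along an $L$-space into two pieces with $b_2^+\geq 1$. We give a short proof that needs neither a computer nor a census. We show by the surgery exact triangle that the fourfold cyclic branched cover of the Borromean rings is an $L$-space, and we find it in the geodesic boundary of a 4-manifold obtained from sixteen 120-cells by a single gluing rule. The same argument gives an example with only $2^6$ cells.
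\end{abstract}

\section{Introduction}

The $L$-spaces are the rational homology 3-spheres whose Heegaard Floer homology is as small as possible (see Definition \ref{defn:Lspace}). They are hard to recognise among hyperbolic manifolds that are given by gluing polyhedra. Battista, Ferrari and Santoro \cite{BFS} found six that are \emph{dodecahedral}, that is, tessellated by regular right-angled hyperbolic dodecahedra. They did so by a computer search which connects a manifold, through drillings, fillings and a theorem of Rasmussen and Rasmussen \cite{RR}, to Dunfield's census of about $300{,}000$ manifolds \cite{D}.

In this paper we treat one dodecahedral manifold by hand.

\begin{definition}\label{defn:Y}
Let $B\subset S^3$ be the Borromean rings. We write $Y$ for the $\Z_4$-cover of $S^3$ branched along $B$ in which each of the three meridians is sent to $\pm1$.
\end{definition}

The signs do not affect $Y$. Indeed, $B$ can be drawn as three ellipses in the three coordinate planes, and the reflection in the plane of one ellipse inverts its meridian and preserves the other two.

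\begin{theorem}\label{thm:Y}
The manifold $Y$ is an $L$-space.
\end{theorem}

The interest of dodecahedral $L$-spaces comes from dimension four. A conjecture of LeBrun \cite{L} predicts that closed hyperbolic 4-manifolds have vanishing Seiberg--Witten invariants. Agol and Lin \cite{AL} produced the first manifolds known to satisfy it. They used the fact that the invariants vanish when an $L$-space cuts the manifold into two pieces with $b_2^+\geq1$ (see \cite[Proposition 2.2]{AL}, and \cite{KLT} for the passage from Heegaard to monopole Floer homology). Their examples come from subgroup separability, and they raised the following problem.

\begin{question}[\cite{AL}]\label{qst}
Is there an explicit closed hyperbolic 4-manifold with such a splitting?
\end{question}

It was solved in \cite{BFS}. There, two of the six dodecahedral $L$-spaces are thickened to 4-manifolds with corners by a method of Martelli \cite{M}. A computer checks that the facets are embedded, and an integer programming solver colours two graphs with 334 vertices each. The outcome is two manifolds with $2^9$ cells, together with quotients with $2^8$ cells. Later Lin and Martelli \cite{LM1} verified LeBrun's conjecture for the Davis manifold, using adjunction inequalities in place of $L$-spaces.

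Our main purpose is to give a simple proof of the result of \cite{BFS}, which is the case $m=9$ of the following statement.

\begin{theorem}\label{thm:main}
For $m=6,7,8,9$ there is a closed, connected, oriented hyperbolic 4-manifold $N$, tessellated by $2^m$ right-angled 120-cells, such that $N=N_1\cup_{M'}N_2$ with $M'$ an $L$-space and $b_2^+(N_1),b_2^+(N_2)\geq1$. For each $m=7,8,9$ there are at least two such manifolds that are not homeomorphic.
\end{theorem}

The construction extends to the 120-cell Thurston's folding of the dodecahedron onto $(S^3,B)$. We fold 96 facets in adjacent pairs. The other 24 facets are pairwise disjoint, so no corners are left and there is no graph to colour. A related idea appears in \cite{LM2}, where facets of the 120-cell are merged, in a different pattern, to obtain branched coverings.

Apart from classical geometry and topology, we only use the formal properties of Heegaard Floer homology listed at the start of Section \ref{sec:Lspace}. We do not claim that our manifolds coincide with the two of \cite{BFS}. Nor do we reprove the enumeration in that paper, which says that exactly 6 of the 29 rational homology spheres with at most four dodecahedra are $L$-spaces: Theorem \ref{thm:Y} takes its place in the argument.

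\medskip
\textbf{Structure of the paper.} Theorem \ref{thm:Y} is proved in Section \ref{sec:Lspace}. We study some braids in $S^1\times S^2$ in Section \ref{sec:braids}, describe $Y$ by surgery in Section \ref{sec:surgery}, and reduce $Y$ to those braids in Section \ref{sec:resolving}. Theorem \ref{thm:main} is proved in Section \ref{sec:four}: we build a manifold with geodesic boundary in Section \ref{sec:folding}, close it up in Section \ref{sec:closed}, and tell the examples apart in Section \ref{sec:distinct}. Section \ref{sec:questions} contains two questions.

\section{Finding an $L$-space}\label{sec:Lspace}

\begin{definition}\label{defn:Lspace}
An \emph{$L$-space} is a rational homology 3-sphere $M$ with $\HF(M)\cong\Z^{|H_1(M)|}$.
\end{definition}

Fix an arbitrary field $\mathbb F$ and put $h(M)=\dim\HF(M;\mathbb F)$. We need the following results of Ozsv\'ath and Szab\'o.

\begin{itemize}
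\item[(F1)] A rational homology sphere satisfies $h(M)\geq|H_1(M)|$ \cite[Proposition 5.1]{OS1}. By universal coefficients, it is an $L$-space exactly when equality holds for every $\mathbb F$.
\item[(F2)] Elliptic 3-manifolds are $L$-spaces \cite[Proposition 2.3]{OS2}. Connected sums and orientation reversals of $L$-spaces are $L$-spaces \cite[Sections 2 and 6]{OS1}.
\item[(F3)] If $M_1,M_2,M_3$ are Dehn fillings of a knot exterior along slopes at pairwise distance one, their groups $\HF$ fit, in a suitable cyclic order, into an exact triangle whose maps are induced by the 2-handle cobordisms \cite[Section 9]{OS1}. In particular $h(M_1)\leq h(M_2)+h(M_3)$.
\item[(F4)] The maps induced by a cobordism $Q$ are compatible with the action of $H_1(Q)/\mathrm{Tors}$ \cite[Section 3]{OS3}. In particular, if a loop at either end is torsion in $H_1(Q)$, then the composition of its action with these maps is zero. Moreover $h(S^1\times S^2)=2$, and a generator of $H_1(S^1\times S^2)$ acts with rank one \cite{OS1}.
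\end{itemize}

\subsection{Braids in $S^1\times S^2$}\label{sec:braids}

A surgery on a knot is \emph{integral} if its slope meets the meridian once. The second part of the next lemma frees us from keeping track of framings. For winding number one it is due to Akbulut and Karakurt \cite[Proposition 1.2]{AK}, whose exact triangle we borrow.

\begin{lemma}\label{lem:framing}
Let $L$ be a rational homology sphere, and let $K\subset L\#(S^1\times S^2)$ be a knot whose algebraic intersection with $\{\ast\}\times S^2$ is $\pm4$.
\begin{enumerate}
\item Every integral surgery $M$ on $K$ has $|H_1(M)|=16\,|H_1(L)|$.
\item If $L=S^3$, then $h(M)$ is the same for all integral surgeries $M$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Lambda$ is the linking matrix of a surgery diagram of $L$, then $H_1(M)$ is presented by a matrix
\[
\begin{pmatrix}\Lambda&0&\ast\\0&0&4\\ \ast&4&\ast\end{pmatrix},
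\]
whose determinant is $-16\det\Lambda$. This proves the first part.

For the second, two surgeries $M,M^*$ with consecutive framings, suitably ordered, fit into an exact sequence
\[
\HF(S^1\times S^2)\xrightarrow{\ f_1\ }\HF(M)\xrightarrow{\ f_2\ }\HF(M^*)\xrightarrow{\ f_3\ }\HF(S^1\times S^2)\xrightarrow{\ f_1\ }\cdots
\]
with coefficients in $\mathbb F$. The cobordisms inducing $f_1$ and $f_3$ are obtained from $S^1\times S^2$ by attaching a 2-handle along $K$, so their first homology is $\Z_4$. By (F4), both $f_1$ and $f_3$ have rank at most one. The two ranks add up to 2, so both equal one. Hence $h(M)=1+\operatorname{rank}f_2=h(M^*)$.
\end{proof}

Let $S$ be a 2-sphere with four marked points $q_j$, $j\in\Z_4$, equally spaced along the equator. Let $\rho$ be the quarter turn with $\rho(q_j)=q_{j+1}$. Let $T_j$ be the right-handed Dehn twist along a great circle $e_j$ through the poles that separates $q_{j+1},q_{j+2}$ from the other two points. In the mapping class group of the marked sphere we have
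\begin{equation}\label{eq:conj}
T_{j+2}=T_j,\qquad \rho\, T_j\,\rho^{-1}=T_{j+1}.
\end{equation}

\begin{prop}\label{prop:braids}
Let $A,A'\in\{1,T_0,T_1\}$, and let $K$ be the knot traced by the marked points in the mapping torus $S^1\times S^2$ of $\psi=\rho\,(A')^{-1}A$. Then every integral surgery $M$ on $K$ has $h(M)=16$.
\end{prop}

\begin{proof}
If $A=A'$ then $\psi=\rho$. If $\{A,A'\}=\{T_0,T_1\}$ then $\psi=A^{-1}\rho A$ by \eqref{eq:conj}. In the remaining cases $\psi=\rho\,T_j^{\pm1}$. So, up to conjugation, $\psi$ is $\rho$ or $\rho\,T_0^{\pm1}$. In each case we find a solid torus $V$ that contains $K$ as a torus knot, that is, as a curve on a torus parallel to $\partial V$.

\begin{itemize}
\item If $\psi=\rho$, let $V$ be the mapping torus of an invariant disc slightly larger than a hemisphere. The exterior of $V$ is a solid torus.

\item Let $\psi=\rho\,T_0^{\pm1}$. Recall that the essential simple closed curves on the marked sphere are parametrised by $\Q\cup\{\infty\}$, with $e_0=\infty$ and $e_1=0$, and that mapping classes act on them through $\mathrm{PSL}_2(\Z)$. The twists $T_0^{\pm1}$ act as $t\mapsto t+2\varepsilon$ with $\varepsilon=\pm1$. The rotation $\rho$ exchanges $0$ and $\infty$, so it acts as $t\mapsto-1/t$. Thus $\psi$ fixes the curve $t=-\varepsilon$. It exchanges the two sides of this curve, because it permutes the marked points cyclically. The curve therefore sweeps out a Klein bottle. The exterior $V$ of this Klein bottle is a disc bundle over the circle in which $K$ is a closed 2-braid, hence a torus knot. The exterior of $V$ is the twisted $I$-bundle over the Klein bottle.
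\end{itemize}

Perform surgery on $K$ with a framing that differs by one from the framing given by the torus containing $K$. As is well known (compare \cite{G}), this amounts to cutting $V$ along that torus and regluing by a Dehn twist, so it turns $V$ into another solid torus. The result $M$ is thus a Dehn filling of a solid torus or of the twisted $I$-bundle. Such a filling is a lens space, a prism manifold, $S^1\times S^2$ or $\R P^3\#\R P^3$. Since $|H_1(M)|=16$, the manifold $M$ is elliptic, and $h(M)=16$ by (F2). Lemma \ref{lem:framing} gives the same value for all other framings.
\end{proof}

\subsection{A surgery description of $Y$}\label{sec:surgery}

On the torus $F=\R/\Z\times\R/4\Z$, with coordinates $(u,v)$, consider the marked points and curves
\[
q_j=(\tfrac12,j),\qquad c_j=\{v=j+\tfrac12\}\quad(j\in\Z_4),\qquad \alpha=\{u=0\},
\]
and the two commuting diffeomorphisms
\[
r(u,v)=(u,v+1),\qquad \tau(u,v)=(u+v,v).
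\]
Let $\tau_j$ be the right-handed Dehn twist along $c_j$. For a suitable orientation of $F$, the shear $\tau$ is isotopic to $\tau_0\tau_1\tau_2\tau_3$ relative to the marked points.

Let $H$ be $F\times[0,1]$ with a 2-handle attached along $\alpha\times\{0\}$. It contains the four \emph{strands} $\{q_j\}\times[0,1]$. Its boundary consists of $F=F\times\{1\}$ and of a sphere, which we identify with $S$ so that $\{u=\frac12\}$ is the equator. The map $r$ extends to $H$ by rotating the 2-handle about its cocore, and this extension restricts to $\rho$ on $S$.

\begin{definition}
For a diffeomorphism $f$ of $F$ that fixes the marked points, let $C(f)$ be the union of two copies of $H$ glued along $F$ by $f$. A \emph{block} is a manifold $C(f)$, or the result of surgery on one of the curves $c_j\subset F\subset C(f)$.
\end{definition}

A block is bounded by two copies of $S$, its \emph{bottom} and its \emph{top}, and contains four strands that join each $q_j$ in the bottom to $q_j$ in the top. Given blocks $C$ and $C'$, glue their tops by the identity, and glue the bottom of $C'$ to the bottom of $C$ by $\rho$. We obtain a closed orientable manifold $X(C,C')$, in which the strands form a knot $K$.

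\begin{prop}\label{prop:surgery}
The manifold $Y$ is an integral surgery on $K\subset X(C(\tau),C(\tau))$, and $|H_1(Y)|=256$.
\end{prop}

\begin{proof}
Write $X=X(C(\tau),C(\tau))$. Since $r$ commutes with $\tau$, it generates an action of $\Z_4$ on $C(\tau)$, and hence on $X$. This action fixes the cocores of the 2-handles and is free elsewhere.

The quotient $C(\tau)/\Z_4$ is a thickened torus $\R^2/\Z^2$ with 2-handles attached on opposite sides along $\{u=0\}$ and $\{u=v\}$. These two curves meet once. So the quotient is $S^3$, with its genus one Heegaard splitting, minus two balls, one centred on each component of the Hopf link formed by the two cores. The cocores are what remains of the Hopf link, and the strands project to a single vertical arc between the two balls. Removing a neighbourhood of this arc leaves a cylinder $D^2\times[0,1]$ in which the cocores form a \emph{clasp}: one has both ends on the bottom disc, the other has both ends on the top disc, and they are hooked together once.

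Since $\rho$ induces the identity on $S/\Z_4$, the exterior of $K/\Z_4$ in $X/\Z_4$ is the double of this cylinder along $D^2\times\{0,1\}$. It is a solid torus, and the clasp and its mirror image form the Bing double $B_1\cup B_2$ of its core. The Borromean rings are a Hopf link with one component Bing doubled. Hence this solid torus is the exterior of $B_3$, where $B=B_1\cup B_2\cup B_3$, and the meridian $\mu$ of $B_3$ is a parallel copy of $K/\Z_4$.

The exterior of $K$ is therefore a $\Z_4$-cover of the exterior of $B_3$, branched along $B_1\cup B_2$. The meridians of $B_1$ and $B_2$ are sent to generators because $\Z_4$ fixes the cocores, and $\mu$ is sent to a generator because $K$ is connected. The preimage of $\mu$ is a parallel copy of $K$, and filling along it gives $Y$.

Finally, $\alpha$ and $\tau(\alpha)$ have intersection number $\pm4$. So $C(\tau)$ is a lens space $L$ with $|H_1(L)|=4$, minus two balls, and $X=L\#\overline L\#(S^1\times S^2)$. Lemma \ref{lem:framing} gives $|H_1(Y)|=16\cdot16$.
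\end{proof}

\subsection{Proving that $Y$ is an $L$-space}\label{sec:resolving}

We now undo the twists $\tau_j$ one at a time, much as one resolves crossings when studying the double branched cover of an alternating link \cite{OS4}.

Call a block \emph{elementary} if it is a product $S\times[0,1]$, with vertical strands, such that the resulting identification of the bottom with the top is one of the mapping classes $1,T_0,T_1$. For $J\subset\Z_4$ put $\tau_J=\prod_{j\in J}\tau_j$.

\begin{lemma}\label{lem:elementary}
Let $j\in J\subset\Z_4$. The block $C(\tau_j)$ is elementary. So is the block $E_{J,j}$ obtained from $C(\tau_J)$ by surgery on $c_j$ with the framing given by $F$.
\end{lemma}

\begin{proof}
Let $U$ be a thin neighbourhood of $\alpha\cup c_j$. It is a one-holed torus, and its complement $R$ in $F$ is a rectangle containing $q_{j+1},q_{j+2},q_{j+3},q_j$ in a row. If 2-handles are attached on opposite sides of $U\times[0,1]$ along two curves that meet once, the result is a ball. Attaching them to $F\times[0,1]$ thus gives $S^2\times[0,1]$, with a product structure that extends the one of $R\times[0,1]$.

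The twist $\tau_j$ is supported in $U$, and $\tau_j(\alpha)$ meets $\alpha$ once. So $C(\tau_j)$ is a product, and its mapping class is $1$.

To obtain $E_{J,j}$, attach a 2-handle along $c_j$ to each copy of $H$, and glue the two new boundary spheres by the map induced by $\tau_{J\setminus\{j\}}$. Since $c_j$ meets $\alpha$ once, each half is a product, which identifies the new sphere with $S$ and restricts to the identity on $R$. Now $S\setminus R$ is a disc without marked points, and the curves $c_{j+1},c_{j+2},c_{j+3}$ cross $R$ in three parallel arcs, between consecutive marked points. So in $S$ each of $c_{j+1}$ and $c_{j+3}$ bounds a disc with one marked point, and the twists along them are trivial, while $c_{j+2}$ is isotopic to $e_j$. The mapping class of $E_{J,j}$ is therefore $T_j$ if $j+2\in J$, and $1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Y}]
All the blocks below are obtained from $C(\tau)$ by surgeries away from the strands, so the framing of $K$ given by Proposition \ref{prop:surgery} is carried along. Write $h(C,C')$ for the value of $h$ on the surgery on $K\subset X(C,C')$ with this framing.

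Changing the gluing map by $\tau_j$ is a surgery on $c_j$ with framing $\pm1$ relative to $F$. Hence $C(\tau_J)$, $C(\tau_{J\setminus\{j\}})$ and $E_{J,j}$ are fillings of the exterior of $c_j$ along slopes at pairwise distance one. By (F3),
\[
h\big(C(\tau_J),C'\big)\leq h\big(C(\tau_{J\setminus\{j\}}),C'\big)+h\big(E_{J,j},C'\big).
\]
Apply this three times, starting from $J=\Z_4$ and stopping when one twist is left. By Lemma \ref{lem:elementary} we get four elementary blocks $E_1,\dots,E_4$ with $h(C(\tau),C')\leq\sum_i h(E_i,C')$. The same holds in the second variable. Proposition \ref{prop:braids} says that $h(E_i,E_l)=16$ for all $i$ and $l$, so
\[
h(Y)=h\big(C(\tau),C(\tau)\big)\leq\sum_{i,l=1}^4h(E_i,E_l)=256=|H_1(Y)|.
\]
The field was arbitrary, so $Y$ is an $L$-space by (F1).
\end{proof}

\section{Building the 4-manifolds}\label{sec:four}

\subsection{Folding the 120-cell}\label{sec:folding}

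Let $\phi=\frac{1+\sqrt5}{2}$. We use the standard coordinates for the vertices of the 600-cell \cite[Section 8.7]{C}. They form the set $G=G_0\sqcup G_1\subset\R^4$, where
\begin{itemize}
\item $G_0$ consists of the 16 vectors $(\pm1,\pm1,\pm1,\pm1)$ and the 8 permutations of $(\pm2,0,0,0)$;
\item $G_1$ consists of the 96 even permutations of $(\pm\phi,\pm1,\pm\phi^{-1},0)$.
\end{itemize}
In the Klein model, the right-angled 120-cell is $P=\{x:\langle x,g\rangle\leq\kappa\text{ for all }g\in G\}$ for a suitable $\kappa>0$. It has one dodecahedral facet $D_g$ for each $g\in G$. Two distinct facets $D_g$ and $D_{g'}$ meet exactly when $\langle g,g'\rangle=2\phi$, and we then say that $g$ and $g'$ are \emph{adjacent}. Let $s_a$ be the symmetry of $P$ that changes the sign of the $a$-th coordinate.

For $g\in G_1$, let $a(g)$ be the position of the entry $\pm\phi^{-1}$ and let $\varepsilon(g)$ be its sign. The vector $g^*=s_{a(g)}g$ is adjacent to $g$, since $4-2\phi^{-2}=2\phi$. Define $w(g)\in\Z_4^2$ by
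\[
w(g)=\begin{cases}
\varepsilon(g)\,(1,0)&\text{if the entry $\pm\phi$ of $g$ comes before the entry $\pm1$,}\\
\varepsilon(g)\,(0,1)&\text{otherwise.}
\end{cases}
\]

\begin{definition}\label{defn:W}
Let $W$ be the quotient of $P\times\Z_4^2$ by the identifications
\[
(x,v)\sim\big(s_{a(g)}x,\;v+w(g)\big)\qquad\text{for }g\in G_1,\ x\in D_g.
\]
\end{definition}

Since $w(g^*)=-w(g)$, this rule pairs the facet $D_g\times\{v\}$ with $D_{g^*}\times\{v+w(g)\}$. The next lemma contains all the combinatorics that we need.

\begin{lemma}\label{lem:comb}
The following hold.
\begin{enumerate}
\item No two elements of $G_0$ are adjacent.
\item If $g,f\in G_1$ are adjacent and $a(g)=a(f)$, then $f=g^*$.
\item If $g,f\in G_1$ and both $g,g^*$ are adjacent to both $f,f^*$, then $w(g),w(f)$ is a basis of $\Z_4^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The scalar products in $G_0$ are integers.

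(2) Up to sign, the other three entries of $f$ are a cyclic permutation of those of $g$. If this permutation is not trivial, then $\langle g,f\rangle\leq\phi+\phi^{-2}=2<2\phi$. So $f$ and $g$ differ only by signs. Changing the sign of the entry $\pm\phi$ or $\pm1$ gives again $\langle g,f\rangle\leq2$. Hence $f=g^*$.

(3) From $\langle f,g\rangle=\langle f,g^*\rangle$ we see that $f$ has its zero in position $a(g)$. Likewise $g$ has its zero in position $a(f)$. So in passing from $g$ to $f$ the entries $\pm\phi^{-1}$ and $0$ trade places. Both permutations are even, so $\pm\phi$ and $\pm1$ trade places too.
\end{proof}

\begin{prop}\label{prop:W}
The space $W$ is a compact, connected, orientable hyperbolic 4-manifold with totally geodesic boundary, tessellated by $16$ copies of $P$. Its boundary is the union of the facets $D_g\times\{v\}$ with $g\in G_0$.
\end{prop}

\begin{proof}
Fix $(x,v)\in P\times\Z_4^2$. Let $I$ be the set of positions $a(g)$ of those $g\in G_1$ with $x\in D_g$, and for each $a\in I$ choose one such vector $g_a$. By Lemma \ref{lem:comb}(2), the only other possible choice is $g_a^*$, and $x\in D_{g_a^*}$ if and only if $x_a=0$. Put $\Omega_a=\Z_4$ if $x_a=0$, and $\Omega_a=\{0,1\}\subset\Z_4$ otherwise. For $n\in\prod_{a\in I}\Omega_a$ define
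\[
\sigma_n=\prod_{a\in I}s_a^{n_a},\qquad
p_n=\Big(\sigma_nx,\ v+\sum_{a\in I}n_aw(g_a)\Big).
\]
We describe $W$ near the class of $p_0=(x,v)$ in three steps.

\begin{itemize}
\item \emph{Step 1: the points $p_n$ are distinct.}

The point $\sigma_nx$ determines $n_a$ whenever $x_a\neq0$. Since $x$ lies in at most four facets, at most two indices $a\in I$ have $x_a=0$. If there is one, $w(g_a)$ has order four. If there are two, their vectors $w(g_a)$ form a basis by Lemma \ref{lem:comb}(3). In either case the second coordinate of $p_n$ determines the remaining $n_a$.

\item \emph{Step 2: the points $p_n$ form an equivalence class.}

The glued facets through $\sigma_nx$ are the facets $\sigma_nD_{g_a}$ and, when $x_a=0$, the facets $\sigma_nD_{g_a^*}$. They are glued by $s_a$, and
\[
w(\sigma_ng_a)=(-1)^{n_a}w(g_a)=-w(\sigma_ng_a^*).
\]
So crossing one of them takes $p_n$ to $p_{n'}$, where $n'$ differs from $n$ only in the entry $n_a$. This entry changes by the permutation $(0\,1)(2\,3)$ for $\sigma_nD_{g_a}$, and by $(0\,3)(1\,2)$ for $\sigma_nD_{g_a^*}$.

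\item \emph{Step 3: this class has a neighbourhood isometric to a ball or a half-ball.}

Let $\ell$ be the number of glued facets through $x$. The $\ell$ involutions of $\prod\Omega_a$ found in Step 2 commute, and they define a simply transitive action of $\Z_2^\ell$. Let $O$ be the intersection of $P$ with a small ball around $x$, and identify it with a neighbourhood of $p_n$ by $\sigma_n$. Since $\sigma_{n'}=s_a\sigma_n$, all the gluing maps become the identity. So we have $2^\ell$ copies of $O$, glued exactly like the images of $O$ under the group generated by the reflections in these $\ell$ mutually orthogonal facets. By Lemma \ref{lem:comb}(1), the point $x$ lies in at most one facet $D_g$ with $g\in G_0$. We get a half-ball if it lies in one, and a ball otherwise.
\end{itemize}

Finally, $W$ is connected because the vectors $w(g)$ generate $\Z_4^2$. It is orientable because every gluing map is the restriction of an orientation-reversing symmetry of $P$, so all the copies of $P$ can be given the same orientation.
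\end{proof}

To find $Y$ in $\partial W$ we recall Thurston's description of the Borromean rings (see \cite{HLMW}). Take three mutually perpendicular axes of a regular dodecahedron through midpoints of edges, and consider the six edges that they meet. Fold the two faces at each of these edges onto each other, as one closes a book. The quotient is $S^3$, and the image of the six edges is $B$.

\begin{prop}\label{prop:boundary}
Let $D=D_{(2,0,0,0)}$. The image of $D\times\Z_4^2$ in $W$ consists of four components of $\partial W$, each homeomorphic to $Y$.
\end{prop}

\begin{proof}
The vectors adjacent to $(2,0,0,0)$ are the twelve vectors $g=(\phi,g')$, where $g'$ is a cyclic permutation of $(\pm1,\pm\phi^{-1},0)$. For each of them, $s_{a(g)}$ preserves $D$ and $w(g)=\pm(1,0)$. So for each $b\in\Z_4$ the four dodecahedra $D\times\Z_4\times\{b\}$ glue up to a component of $\partial W$, on which $\Z_4$ acts by translating the index.

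The quotient by this action is $D$ with the faces $D\cap D_g$ and $D\cap D_{g^*}$ folded onto each other. The midpoint of their common edge lies, as seen from the centre of $D$, in the direction of $g'+(g^*)'$, which is a coordinate direction. This is Thurston's folding, so the quotient is $(S^3,B)$. By Steps 1 and 2 above, the class of $(x,v)$ is fixed by all of $\Z_4$ if $x$ lies on one of the six folding edges, and has trivial stabiliser otherwise. Thus the component is a $\Z_4$-cover branched along $B$ in which every meridian is sent to a generator.
\end{proof}

\begin{remark}
In particular $Y$ is tessellated by four right-angled dodecahedra. As it is an $L$-space with $|H_1(Y)|=256$, it must be the manifold with index 28 in \cite[Table 1]{BFS}. We do not use this identification.
\end{remark}

\subsection{The closed examples}\label{sec:closed}

The manifold $W$ has other boundary components besides the four of Proposition \ref{prop:boundary}. Let $Z$ be the double of $W$ along all these other components. It is a connected orientable hyperbolic manifold, tessellated by $2^5$ copies of $P$, whose totally geodesic boundary consists of eight copies $Y_1,\dots,Y_8$ of $Y$.

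\begin{lemma}\label{lem:Z}
With either orientation, the interior of $Z$ contains a closed oriented surface of positive self-intersection.
\end{lemma}

\begin{proof}
The double of $Z$ is closed and has 64 cells. Counting faces, we get
\[
2\chi(Z)=64\Big(1-\frac{120}{2}+\frac{720}{4}-\frac{1200}{8}+\frac{600}{16}\Big)=544,
\]
so $b_2(Z)\geq\chi(Z)-1>0$. The rational intersection form of $Z$ is non-degenerate, because the $Y_i$ are rational homology spheres. Exchanging the two copies of $W$ reverses the orientation, so the form is isomorphic to its opposite. It is therefore indefinite.
\end{proof}

We close up $Z$ by the usual colouring construction \cite{V,M}. As there are no corners, a \emph{$k$-colouring} is simply a surjection $\lambda\colon\{1,\dots,8\}\to\{1,\dots,k\}$. Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis of $\Z_2^k$, and put
\[
N_\lambda=(Z\times\Z_2^k)/{\sim},\qquad (y,u)\sim(y,u+\mathbf e_{\lambda(i)})\quad\text{for }y\in Y_i.
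\]
This is a closed, connected hyperbolic 4-manifold tessellated by $2^{5+k}$ copies of $P$. We orient it by giving $Z\times\{u\}$ one orientation or the other according to the parity of $u_1+\dots+u_k$.

The next argument is the tubing trick of Agol and Lin \cite[Corollary 2.5]{AL}, which is also used in \cite{BFS}.

\begin{prop}\label{prop:split}
For every colouring $\lambda$ we have $N_\lambda=N_1\cup_{M'}N_2$, with $M'$ an $L$-space and $b_2^+(N_1),b_2^+(N_2)\geq1$.
\end{prop}

\begin{proof}
Let $N_+$ and $N_-$ be the unions of the copies $Z\times\{u\}$ with $u_k=0$ and $u_k=1$ respectively. They are connected, and their common boundary consists of $t\geq1$ copies of $Y$. By Lemma \ref{lem:Z}, each $N_\pm$ contains a surface $\Sigma_\pm$ of positive self-intersection.

Join the $t$ boundary components of $N_+$ in a chain by $t-1$ disjoint properly embedded arcs. By general position we may assume that these arcs, and a closed tubular neighbourhood $\nu$ of them, miss $\Sigma_+$. Let $N_1$ be the closure of $N_+\setminus\nu$ and let $N_2=N_-\cup\nu$. They contain $\Sigma_+$ and $\Sigma_-$ respectively, so both have $b_2^+\geq1$. Their common boundary $M'$ is a connected sum of $t$ copies of $Y$, with some orientations. It is an $L$-space by Theorem \ref{thm:Y} and (F2).
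\end{proof}

\subsection{Distinguishing the examples}\label{sec:distinct}

\begin{prop}\label{prop:distinct}
For each $k=2,3,4$ there are $k$-colourings $\lambda$ and $\lambda'$ such that $N_\lambda$ and $N_{\lambda'}$ are not homeomorphic.
\end{prop}

\begin{proof}
Let $d$ be the least length of a path in $Z$ between two distinct boundary components. For $i<j$, let $n_{ij}$ be the number of paths of length $d$ from $Y_i$ to $Y_j$. These \emph{shortest paths} are geodesic arcs orthogonal to $\partial Z$, and their total number $n=\sum n_{ij}$ is finite and positive. We count the primitive closed geodesics of length $2d$ in $N_\lambda$. By Mostow rigidity, this finite number is a topological invariant.

Call the copies of $Y_i$ in $N_\lambda$ the \emph{walls with label $i$}. Cutting $N_\lambda$ along all the walls with label different from $i$ gives $2^{k-1}$ copies of the double of $Z$ along $Y_i$, whatever $\lambda$ is. So the number of closed geodesics of length $2d$ that meet no wall, or only walls with a single label, does not depend on $\lambda$.

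Along any other closed geodesic the label changes at least twice. Its length is therefore at least $2d$, with equality only if it consists of two shortest paths. These are orthogonal to the walls, so the second is the mirror image of the first. A shortest path from $Y_i$ to $Y_j$, followed by its mirror image across the wall with label $j$, closes up if and only if $\lambda(i)=\lambda(j)$. Hence the number of these geodesics is
\[
2^{k-1}c(\lambda),\qquad\text{where}\quad c(\lambda)=\sum_{i<j,\ \lambda(i)=\lambda(j)}n_{ij}.
\]

It remains to see that $c$ is not constant. Suppose that $p$ of the 28 pairs $i<j$ satisfy $\lambda(i)=\lambda(j)$. Then the average of $c(\lambda\circ\pi)$ over all permutations $\pi$ of $\{1,\dots,8\}$ is $pn/28$. For colour classes of sizes $(9-k,1,\dots,1)$ and $(8-k,2,1,\dots,1)$ the two values of $p$ differ by $7-k\neq0$, so the two averages differ.
\end{proof}

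\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=m-5$. By Proposition \ref{prop:split}, every $k$-colouring gives a manifold with $2^m$ cells and the required splitting. For $m=7,8,9$, two of them are not homeomorphic by Proposition \ref{prop:distinct}.
\end{proof}

\section{Further questions}\label{sec:questions}

\textbf{Other branched covers.} The description in Section \ref{sec:surgery} makes sense for cyclic covers of any degree, but Proposition \ref{prop:braids} depends on having only four marked points.

\begin{question}
Is the $n$-fold cyclic branched cover of the Borromean rings an $L$-space for every $n$?
\end{question}

\textbf{Smaller examples.} Our smallest closed manifold is the double of $Z$, which has $2^6$ cells and Euler characteristic 544.

\begin{question}
What is the least number of right-angled 120-cells in a manifold that answers Question \ref{qst}?
\end{question}

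\begin{thebibliography}{HLMW87}

\bibitem[AK14]{AK}
S.~Akbulut and \c{C}.~Karakurt.
Heegaard Floer homology of some Mazur type manifolds.
\emph{Proc. Amer. Math. Soc.} 142, 2014. arXiv:1204.3862.

\bibitem[AL20]{AL}
I.~Agol and F.~Lin.
Hyperbolic four-manifolds with vanishing Seiberg--Witten invariants.
In \emph{Characters in Low-Dimensional Topology}, Contemp. Math. 760, 1--8, 2020.

\bibitem[BFS24]{BFS}
L.~Battista, L.~Ferrari and D.~Santoro.
Dodecahedral $L$-spaces and hyperbolic 4-manifolds.
\emph{Comm. Anal. Geom.}, 2024. arXiv:2208.01542.

\bibitem[Cox73]{C}
H.~S.~M. Coxeter.
\emph{Regular Polytopes}. Third edition, Dover, 1973.

\bibitem[Dun20]{D}
N.~M. Dunfield.
Floer homology, group orderability, and taut foliations of hyperbolic 3-manifolds.
\emph{Geom. Topol.} 24:2075--2125, 2020.

\bibitem[Gor83]{G}
C.~McA. Gordon.
Dehn surgery and satellite knots.
\emph{Trans. Amer. Math. Soc.} 275:687--708, 1983.

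\bibitem[HLMW87]{HLMW}
H.~M. Hilden, M.~T. Lozano, J.~M. Montesinos and W.~C. Whitten.
On universal groups and three-manifolds.
\emph{Invent. Math.} 87:441--456, 1987.

\bibitem[KLT20]{KLT}
\c{C}.~Kutluhan, Y.-J. Lee and C.~H. Taubes.
HF${}={}$HM, I: Heegaard Floer homology and Seiberg--Witten Floer homology.
\emph{Geom. Topol.} 24:2829--2854, 2020.

\bibitem[LeB02]{L}
C.~LeBrun.
Hyperbolic manifolds, harmonic forms, and Seiberg--Witten invariants.
\emph{Geom. Dedicata} 91:137--154, 2002.

\bibitem[LM25]{LM1}
F.~Lin and B.~Martelli.
Adjunction inequalities and the Davis hyperbolic four-manifold.
arXiv:2503.08536, 2025.

\bibitem[LM26]{LM2}
F.~Lin and B.~Martelli.
Symplectic four-manifolds and hyperbolic $\pi$-orbifolds.
arXiv:2610.15698, 2026.

\bibitem[Mar16]{M}
B.~Martelli.
Hyperbolic three-manifolds that embed geodesically.
arXiv:1510.06325.

\bibitem[OS04]{OS1}
P.~Ozsv\'ath and Z.~Szab\'o.
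Holomorphic disks and three-manifold invariants: properties and applications.
\emph{Ann. of Math.} 159:1159--1245, 2004.

\bibitem[OS05a]{OS2}
P.~Ozsv\'ath and Z.~Szab\'o.
On knot Floer homology and lens space surgeries.
\emph{Topology} 44:1281--1300, 2005.

\bibitem[OS05b]{OS4}
P.~Ozsv\'ath and Z.~Szab\'o.
On the Heegaard Floer homology of branched double-covers.
\emph{Adv. Math.} 194:1--33, 2005.

\bibitem[OS06]{OS3}
P.~Ozsv\'ath and Z.~Szab\'o.
Holomorphic triangles and invariants for smooth four-manifolds.
\emph{Adv. Math.} 202:326--400, 2006.

\bibitem[RR17]{RR}
J.~Rasmussen and S.~D. Rasmussen.
Floer simple manifolds and $L$-space intervals.
\emph{Adv. Math.} 322:738--805, 2017.

\bibitem[Ves87]{V}
A.~Yu. Vesnin.
Three-dimensional hyperbolic manifolds of L\"obell type.
\emph{Sibirsk. Mat. Zh.} 28(5):50--53, 1987.

\end{thebibliography}

\end{document}
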